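# Optimal zero-free discs for partition functions with multi-spin interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a product of $n$ probability spaces and let $f:X\to\mathbb C$ be a sum of functions of at most $r$ coordinates each. We prove that if $f$ itself is 1-Lipschitz in the Hamming metric, then $\mathbf E\,e^{\lambda f}\ne0$ for $|\lambda|\le\gamma/r$, where $\gamma>0$ is an absolute constant. Nothing is assumed about the size of the summands or about how they overlap, and the order $1/r$ is optimal. When each summand is 1-Lipschitz and each coordinate enters at most $c$ of them, Barvinok found a zero-free disc of radius $(3c\sqrt{r-1})^{-1}$. We enlarge this radius to $\beta_r/c$, where $\beta_r=\max_{0\le\alpha\le\pi/2}2\alpha\cos^{r-1}\alpha\sim2/\sqrt{er}$, and show that the constant $\beta_r$ is best possible for every $r\ge 2$.

## 1. Introduction and the main results

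Throughout, $X=X_1\times\cdots\times X_n$ is a product of probability spaces, and all functions are bounded and measurable. A function $f:X\to\mathbb C$ is *$L$-Lipschitz* if changing one coordinate changes its value by at most $L$. It has *degree at most $d$* if it is a sum of functions of at most $d$ coordinates each. On the Boolean cube $\{-1,1\}^n$, which carries the uniform measure, this is the usual degree of a polynomial.

Let $f=\phi_1+\cdots+\phi_m$. Suppose that each $\phi_i$ is 1-Lipschitz and depends on at most $r\ge2$ coordinates, and that each coordinate enters at most $c$ of the $\phi_i$. Barvinok [Ba24] proved that $\mathbf E\,e^{\lambda f}\ne0$ for $|\lambda|\le(3c\sqrt{r-1})^{-1}$, and that this is optimal up to a constant factor.

We improve this theorem in two ways. First, the hypotheses on the size and the overlaps of the summands can be replaced by a single hypothesis on their sum.

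**(1.1) Theorem.** *There is an absolute constant $\gamma>0$ with the following property. If $f:X\to\mathbb C$ is 1-Lipschitz and has degree at most $r\ge1$, then*
$$\mathbf E\,e^{\lambda f}\ne0\qquad\text{for all }\lambda\in\mathbb C\text{ with }|\lambda|\le\frac{\gamma}{r}.$$

Second, under the original hypotheses we find the best constant. For $r\ge2$, let
$$\beta_r=\max_{0\le\alpha\le\pi/2}2\alpha\cos^{r-1}\alpha .$$
Taking $\alpha=(r-1)^{-1/2}$ and using $1-\alpha^2/2\le\cos\alpha\le e^{-\alpha^2/2}$, we see that $\beta_r\sqrt{r-1}$ lies between $1$ and $2/\sqrt e\approx1.21$, and tends to $2/\sqrt e$. Also $\beta_r\le\beta_2<1.13$.

**(1.2) Theorem.** *For $i=1,\dots,m$, let $\phi_i:X\to\mathbb C$ be $L_i$-Lipschitz and depend only on the coordinates in a set $J_i$ with $|J_i|\le r$. If*
$$\sum_{i:\ j\in J_i}L_i\le\beta_r\qquad\text{for }j=1,\dots,n,$$
*then $\mathbf E\,e^{\phi_1+\cdots+\phi_m}\ne0$. In particular, under the hypotheses of* [Ba24] *we have $\mathbf E\,e^{\lambda f}\ne0$ for $|\lambda|\le\beta_r/c$.*

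Both results are optimal already on the Boolean cube.

**(1.3) Theorem.**

1. *Let $r\ge2$ be even and let $\rho>2/(r-1)$. For all large $n$ there is a 1-Lipschitz $f:\{-1,1\}^n\to\mathbb R$ of degree at most $r$ such that $\mathbf E\,e^{\lambda f}=0$ for some complex $\lambda$ with $|\lambda|<\rho$.*
2. *Let $r\ge2$ and $c\ge3$. There are functions $\phi_i$ on a Boolean cube that satisfy the hypotheses of* [Ba24] *and have $\mathbf E\,e^{\lambda f}=0$ for some $0<\lambda\le\beta_r/(c-2)$.*

Thus the largest radius in Theorem 1.1 has order exactly $1/r$. The largest radius in the setting of [Ba24] lies between $\beta_r/c$ and $\beta_r/(c-2)$, so $\beta_r$ cannot be increased in Theorem 1.2. We do not determine the latter radius exactly for fixed $c$. We also do not determine the best $\gamma$, and the value given by our proof is very small.

The three theorems are proved in Sections 2, 3 and 4. Section 5 treats approximation.

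**(1.4) Statistical physics: local fields.** If $-f$ is the energy of a spin system, the Lipschitz constant of $f$ is the largest energy cost of changing one spin. Theorem 1.1 says that this cost and the order $r$ of the interactions alone determine a range of high temperatures with no phase transition in the sense of Yang and Lee [YL52].

The earlier criteria known to us add up the strengths of the interactions at a site, and so ignore cancellation among them. This is true of the classical analyticity results [Is76], of cluster expansions [NF23], and of [Ba17], [BB21], [Ba24] and [Ba26b]. For real quadratic polynomials on the cube, the sum of the strengths is the Lipschitz constant. As noted in [BB21], for cubic polynomials it is only an upper bound.

The gap can be large. For most choices of signs, $f=\sum_{j<k<l}\pm x_jx_kx_l$ is $O(n^{3/2})$-Lipschitz, by Hoeffding's inequality and a union bound. Yet every decomposition of $f$ into functions of three coordinates has $\sum_{i:\,j\in J_i}L_i\ge2\binom{n-1}2$. To our knowledge, no radius independent of $n$ was known under the hypothesis of Theorem 1.1, even for cubic polynomials on the cube.

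The recent transfer from couplings to zero-freeness in [SS26] concerns graphs of bounded degree. Gaussian and exponential measures are treated in [Ba26a], and biased spins in [Ba26b]. In Section 3.3 we improve the two bounds of [Ba26b] by a factor of 5.

**(1.5) Methods and their sources.** Theorem 1.2 refines the induction of [Ba24] by differentiating the logarithm of the partition function along a segment, as was done for quadratic and cubic polynomials in [BB21]. For pair interactions, the constant $\beta_2/2\approx0.56$ already appears in a sufficient condition in Chapter 7 of [Ba16]. Showing optimality by a recursion on trees goes back to Shearer [Sh85].

Theorem 1.1 needs a different argument, in which functions are replaced by non-commuting matrices. Bounding a commutator through the band structure of a matrix is a known device, used for local Hamiltonians [Ku16] and for Boolean functions [A+21]. Extracting coefficients of bounded polynomials is standard in the analysis of Boolean functions, see for example [F+16]. Deducing analyticity from a linear fixed point equation follows the Kirkwood–Salsburg tradition, compare [Is76].

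## 2. Proof of Theorem 1.1

We write $\mathbf i=\sqrt{-1}$. The symbol $\|\cdot\|$ denotes the supremum norm of a function and the operator norm of a matrix. We put $(\operatorname{ad}H)(G)=[H,G]=HG-GH$. Throughout this section,
$$\epsilon=1/25 .$$
We begin with two classical inequalities of Bernstein.

**(2.1) Lemma.**

1. *Let $P$ be a polynomial of degree at most $d$ with coefficients in a complex normed space, and suppose that $\|P(z)\|\le B$ for $0\le z\le1$. Then $P(2)$ and all coefficients of $P$ have norm at most $6^dB$.*
2. *Let $H$ be a Hermitian matrix. Suppose that, in an orthonormal eigenbasis of $H$, an entry of $G$ vanishes whenever the two corresponding eigenvalues differ by more than $\Delta$. Then $\|[H,G]\|\le\Delta\|G\|$.*

*Proof.* In Part 1 we may assume that $d$ is an integer. Put $z=(2+\zeta+\zeta^{-1})/4$ and apply the maximum principle to $\zeta^{-d}P(z)$ on $|\zeta|\ge1$. This gives $\|P(z)\|\le(3+\sqrt8)^dB$ on the ellipse $|z|+|z-1|\le3$. The ellipse contains the point 2 and the unit disc, and Cauchy's estimate finishes the proof.

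In Part 2, let $u,v$ be unit vectors. The function $t\mapsto\langle e^{\mathbf itH}Ge^{-\mathbf itH}u,v\rangle$ is entire of exponential type at most $\Delta$, and is bounded by $\|G\|$ on the real line. By Bernstein's inequality [Bo54, Chapter 11], its derivative at 0 is at most $\Delta\|G\|$ in absolute value. ∎

Most of the work goes into the Boolean case.

**(2.2) Proposition.** *There is an absolute constant $\eta>0$ with the following property. Let $f:\{-1,1\}^n\to\mathbb C$ be 1-Lipschitz of degree at most $r$, and let $|\lambda|\le\eta/r$. Then $Z=\mathbf E\,e^{\lambda f}\ne0$, and every $g$ of degree at most $d$ satisfies*
$$\left|\frac{\mathbf E\,(ge^{\lambda f})}{Z}-\mathbf E\,g\right|\le\left(e^{d/r}-1\right)\|g\|.$$

We extend the functional $g\mapsto\mathbf E\,(ge^{\lambda f})$ to matrices and find a linear map $K$ that preserves it. We then show that a power of $K$ is a contraction with respect to a weight that grows with the degree.

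**(2.3) Matrices.** Consider matrices with rows and columns indexed by $\{-1,1\}^n$, and identify a function on the cube with a diagonal matrix. Let
$$\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\sigma_2=\begin{pmatrix}0&-\mathbf i\\\mathbf i&0\end{pmatrix},\qquad\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$
A *monomial* is a tensor product of $n$ matrices from $\{I,\sigma_1,\sigma_2,\sigma_3\}$. The monomials form a basis. The *degree* of a monomial is the number of its factors other than $I$. Its *width* is the number of its factors equal to $\sigma_1$ or $\sigma_2$. The degree and width of a matrix are the maxima over the monomials in its expansion. A matrix of width $D$ has zero entries at pairs of points that differ in more than $D$ coordinates.

For real $w\ge0$, let
$$\mathcal A_w=\{G:\ \deg G\le rw,\ \operatorname{width}G\le w\}.$$
Then $\mathcal A_v\mathcal A_w\subset\mathcal A_{v+w}$, and $\mathcal A_w$ consists of scalars if $w<1/r$.

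Let $N=\sum_j(I-\sigma_1^{(j)})/2$, where $\sigma_1^{(j)}$ acts in the $j$-th factor. The function $\prod_{j\in J}x_j$ is an eigenvector of $N$ with eigenvalue $|J|$, and a monomial of degree $d$ changes $|J|$ by at most $d$. Applying Lemma 2.1 to $N$, $\Re f$ and $\Im f$, we get
$$\|[N,G]\|\le(\deg G)\|G\|,\qquad\|[f,G]\|\le2(\operatorname{width}G)\|G\|.\tag{2.3.1}$$
The map $\operatorname{ad}N$ does not increase the degree, and increases the width by at most 1.

Put
$$S=e^{N/r},\qquad\tilde f=SfS^{-1}=\sum_{a\ge0}h_a,\qquad h_a=\frac{(\operatorname{ad}N)^a(f)}{r^aa!}.$$
Then $h_0=f$ and $h_a\in\mathcal A_{a+1}$.

A linear map of $2\times2$ matrices is *admissible* if it is unital, completely positive, and sends diagonal matrices to diagonal matrices. A tensor product of admissible maps preserves each $\mathcal A_w$. It is unital and completely positive, so it does not increase the norm [Pa02].

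Compositions and convex combinations of admissible maps are admissible. So are the maps $A\mapsto\sigma_kA\sigma_k$, the map $\mathcal D$ that takes the diagonal part, and the map
$$\mathcal R(A)=\tfrac12(\mathbf 1^{\mathsf T}A\mathbf 1)\,I,$$
where $\mathbf 1$ is the all-ones vector. Note that $\mathcal R(\sigma_1)=I$ and $\mathcal R(\sigma_2)=\mathcal R(\sigma_3)=0$.

The following estimate contains no factor of $r$, which is essential.

**(2.4) Lemma.** *Let $R=2e^{10}$. There is an absolute constant $C$ such that*
$$\|[h_a,G]\|\le CR^{-a}w\|G\|\qquad\text{for all }a\ge0\text{ and }G\in\mathcal A_w.$$

*Proof.* Let $\|G\|=1$ and put
$$F(z)=\bigl[e^{\mathbf izN/r}fe^{-\mathbf izN/r},\,G\bigr]=\sum_{a\ge0}(\mathbf iz)^a[h_a,G].$$
For real $t$ we have $\|F(t)\|=\|[f,G_t]\|$, where
$$G_t=e^{-\mathbf itN/r}Ge^{\mathbf itN/r}=\sum_{l\ge0}\frac{(-\mathbf it/r)^l}{l!}(\operatorname{ad}N)^l(G)$$
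has norm 1. Put $\tau=w|t|$. The $l$-th term has width at most $w+l$ and, by (2.3.1), norm at most $\tau^l/l!$. Since $e^{l-3\tau}\ge1$ for $l>3\tau$,
$$\sum_{l>3\tau}\frac{\tau^l}{l!}\le e^{(e-3)\tau}\le1,\qquad\sum_{l>3\tau}(w+l)\frac{\tau^l}{l!}\le(w+e\tau)e^{(e-3)\tau}\le w+3\tau .$$
Hence the sum of the terms with $l\le3\tau$ has norm at most 2 and width at most $w+3\tau$. Applying (2.3.1) to this sum, and separately to each remaining term, we get
$$\|F(t)\|\le6(w+3\tau)\le19w\,|t+\mathbf i|.$$

Since $\deg f\le r$, the function $F$ is a linear combination of the exponentials $e^{\mathbf ilz/r}$ with $|l|\le r$. Therefore $e^{\mathbf iz}F(z)/(z+\mathbf i)$ tends to 0 at infinity in the upper half-plane, and by the maximum principle its norm there is at most $19w$. The lower half-plane is symmetric. Thus $\|F(z)\|\le19w(1+|z|)e^{|z|}$ for all $z$, and Cauchy's estimate on $|z|=R$ completes the proof. ∎

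Let $q=e^{-1/r}$, and define
$$\Phi=\bigl(q\,\mathrm{id}+(1-q)\mathcal R\bigr)^{\otimes n},\qquad K=e^{\lambda\operatorname{ad}f}\circ\Phi\circ e^{-\lambda\operatorname{ad}\tilde f}\circ\Phi,\qquad\omega(G)=2^{-n}\,\mathbf 1^{\mathsf T}Ge^{\lambda f}\mathbf 1 .$$
For a function $g$ we have $\omega(g)=\mathbf E\,(ge^{\lambda f})$.

**(2.5) Lemma.** *We have $\omega\circ K=\omega$.*

*Proof.* The vector $\mathbf 1$ is fixed by the symmetric matrix $S$. Moreover,
$$\Phi(G)\mathbf 1=S^{-1}G\mathbf 1,\qquad\mathbf 1^{\mathsf T}\Phi(G)=\mathbf 1^{\mathsf T}GS^{-1}.$$
These identities are immediate for $n=1$, and follow in general by taking tensor products. With $H=e^{-\lambda\tilde f}\Phi(G)e^{\lambda\tilde f}$, we obtain
$$\begin{aligned}\mathbf 1^{\mathsf T}Ge^{\lambda f}\mathbf 1&=\mathbf 1^{\mathsf T}\Phi(G)e^{\lambda\tilde f}\mathbf 1=\mathbf 1^{\mathsf T}e^{\lambda\tilde f}H\mathbf 1=\mathbf 1^{\mathsf T}e^{\lambda f}S^{-1}H\mathbf 1\\&=\mathbf 1^{\mathsf T}e^{\lambda f}\Phi(H)\mathbf 1=\mathbf 1^{\mathsf T}K(G)e^{\lambda f}\mathbf 1 .\qquad∎\end{aligned}$$

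**(2.6) Words.** Let $T$ be an even positive integer, to be chosen below, and let $\ell=Tr$. Expanding the $\ell$ exponentials in $K^{\ell/2}$ and substituting $\tilde f=\sum h_a$ gives an absolutely convergent series
$$K^{\ell/2}=\sum_W\mu_WW .$$
Each *word* $W$ is a composition of $\ell$ copies of $\Phi$, interlaced with maps $\operatorname{ad}h_{a_1},\dots,\operatorname{ad}h_{a_k}$. The only word with $k=0$ is $\Phi^\ell$, and it has coefficient 1. For a fixed sequence $(a_1,\dots,a_k)$, the multinomial theorem gives
$$\sum|\mu_W|\le\frac{(|\lambda|\ell)^k}{k!}.\tag{2.6.1}$$

The *size* of $W$ is $s=\sum_i(a_i+1)$. Let $w>0$ and let $G\in\mathcal A_w$ with $\|G\|\le1$. By Lemma 2.4,
$$W(G)\in\mathcal A_{w+s}\quad\text{and}\quad\|W(G)\|\le B_W,\tag{2.6.2}$$
where $B_W=1$ for $k=0$, and
$$B_W=C^kR^{-(a_1+\cdots+a_k)}\,w(w+s)^{k-1}\qquad\text{for }k\ge1.$$
The bounds (2.6.2) remain true if the copies of $\Phi$ are replaced by arbitrary tensor products of admissible maps.

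We now show that a word of small size reduces both the degree and the width, up to a small error.

**(2.7) Lemma.** *There is an absolute constant $T$ with the following property. For $G$ as above and every word $W$ of size $s\le w/8$, we have*
$$W(G)=G'+G'',\qquad G'\in\mathcal A_{w/4},\quad G''\in\mathcal A_{2w},\quad\|G''\|\le\epsilon^{1+w}B_W .$$

*Proof.* Take $T$ so large that $6^{16}e^{-T/8}\le1/2$, and put
$$\delta=2\bigl(6^{16}e^{-T/8}\bigr)^{(1+w)/9}.$$

*Step 1: a common argument for degree and width.* We treat two cases together.

- In the first case, $\mathcal P=\mathcal R$, $\mathcal B$ is the algebra of scalar $2\times2$ matrices, and $\rho=r$.
- In the second case, $\mathcal P=\mathcal D$, $\mathcal B$ is the algebra of diagonal $2\times2$ matrices, and $\rho=1$.

In both cases $\mathcal P$ is a projection onto $\mathcal B$, and admissible maps preserve $\mathcal B$. A tensor factor is *active* if it is not in $\mathcal B$. A monomial in $\mathcal A_v$ has at most $\rho v$ active factors.

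Let $\psi$ be admissible, and let $0<q_0<1$ satisfy $p_0:=q_0^\ell\le e^{-T/8}$. Let $W'$ be obtained from $W$ by replacing every $\Phi$ with
$$\bigl((q_0\,\mathrm{id}+(1-q_0)\mathcal P)\circ\psi\bigr)^{\otimes n}.$$
We claim that
$$W'(G)=G_1+G_2,\qquad G_1,G_2\in\mathcal A_{2w},\qquad\|G_2\|\le\delta B_W,\tag{2.7.1}$$
where every monomial of $G_1$ has at most $\rho w/4$ active factors.

Choose independent random sets $U_1,\dots,U_n\subset\{1,\dots,\ell\}$, each containing each element independently with probability $1-q_0$. At the $t$-th occurrence of $\Phi$, apply $\mathcal P\circ\psi$ in the $j$-th factor if $t\in U_j$, and apply $\psi$ otherwise. The expectation of the resulting matrix is $W'(G)$.

Now change the law of each $U_j$. Let it be empty with probability $p$, and keep its conditional law given that it is non-empty. Denote the new expectation by $P(p)$. Then $P(p_0)=W'(G)$. By (2.6.2), for $0\le p\le1$ we have $P(p)\in\mathcal A_{2w}$ and $\|P(p)\|\le B_W$.

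Expand $G$ and the $h_{a_i}$ into monomials, and expand the commutators. Consider one resulting term. Let $J_0$ be the set of active positions of the monomial taken from $G$. Let $J$ be the union of the sets of active positions of the other monomials. Then $|J_0|\le\rho w$ and $|J|\le\rho s$.

The term is a tensor product whose $j$-th factor depends only on $U_j$. Its expectation therefore has the form $\bigotimes_j(A_j+pA_j')$, where $A_j$ is the conditional expectation given $U_j\ne\emptyset$.

- If $j\notin J_0\cup J$, the $j$-th factor stays in $\mathcal B$ throughout and does not depend on $U_j$. So $A_j'=0$.
- If $j\notin J$ and $U_j\ne\emptyset$, the $j$-th factor is projected into $\mathcal B$ at some point and stays there. So $A_j\in\mathcal B$.

Hence $P(p)=\sum_lP_lp^l$ is a polynomial of degree at most $2\rho w$, and the monomials of $P_l$ have at most $l+\rho s$ active factors.

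Let $G_1=\sum_{l\le\rho w/8}P_lp_0^l$, and let $G_2$ be the rest of $P(p_0)$. Every integer $l>\rho w/8$ satisfies $2\rho w\le16l$ and $9l\ge1+w$. By Lemma 2.1,
$$\|G_2\|\le B_W\sum_{l>\rho w/8}(6^{16}p_0)^l\le\delta B_W .$$
This proves the claim.

*Step 2: the width.* Let $\Pi$ delete all monomials of width at most $w/4$. For $H\in\mathcal A_{2w}$, let $H_l$ be the part of $H$ of width exactly $l$. Then
$$(z\,\mathrm{id}+(1-z)\mathcal D)^{\otimes n}(H)=\sum_lz^lH_l$$
has norm at most $\|H\|$ for $0\le z\le1$. By Lemma 2.1,
$$\|\Pi H\|\le2w\cdot36^w\|H\|\le100^w\|H\|.\tag{2.7.2}$$

Let $\varphi_u$ be the unital map with
$$\sigma_1\mapsto q\sigma_1+u(1-q)I,\qquad\sigma_2\mapsto q\sigma_2,\qquad\sigma_3\mapsto q\sigma_3 .$$
Let $W_u$ be $W$ with $\Phi$ replaced by $\varphi_u^{\otimes n}$, so that $W_1=W$. A factor $u$ arises only when a $\sigma_1$ is replaced by $I$, which lowers the width by one. The commutators raise the width by at most $s$ in total. Hence $W_u(G)$ is a polynomial in $u$ of degree at most $w+s\le2w$.

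Put $q_0=1-(1-q)/4$. Since $1-q\ge1/(2r)$, we have $q_0^\ell\le e^{-T/8}$. For $0\le u\le1/2$, define
$$\psi(A)=\alpha_0A+\alpha_1(\sigma_1A\sigma_1+\sigma_2A\sigma_2)+\alpha_3\,\sigma_3A\sigma_3+u(1-q)\mathcal R(A),$$
where
$$\alpha_1=\frac{(1-u)(1-q)}4,\qquad\alpha_0+\alpha_3=q+2\alpha_1,\qquad\alpha_0-\alpha_3=\frac q{q_0}.$$
The coefficients sum to 1. They are non-negative, because $q/q_0-q\le1-q_0\le2\alpha_1$. So $\psi$ is admissible. Evaluating on $\sigma_1,\sigma_2,\sigma_3$ shows that
$$\varphi_u=(q_0\,\mathrm{id}+(1-q_0)\mathcal D)\circ\psi .$$

The second case of Step 1 and (2.7.2) now give $\|\Pi W_u(G)\|\le100^w\delta B_W$ for $0\le u\le1/2$. We apply Lemma 2.1 to the polynomial $z\mapsto\Pi W_{z/2}(G)$ at $z=2$, and obtain
$$\|\Pi W(G)\|\le3600^w\delta B_W .$$

*Step 3: conclusion.* The first case of Step 1, with $\psi=\mathrm{id}$ and $q_0=q$, gives $W(G)=G_1+G_2$ with $\deg G_1\le rw/4$. Put
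$$G'=G_1-\Pi G_1,\qquad G''=G_2-\Pi G_2+\Pi W(G).$$
Then $G'\in\mathcal A_{w/4}$, $G''\in\mathcal A_{2w}$ and $\|G''\|\le3\cdot3600^w\delta B_W$. The last bound is at most $\epsilon^{1+w}B_W$ once $3600\,(6^{16}e^{-T/8})^{1/9}\le\epsilon$. ∎

**(2.8) Proof of Proposition 2.2.** Fix $T$ as in Lemma 2.7, and choose $\eta$ so that $8e^{10}CT\eta\le\epsilon/2$. Let $w>0$ and let $G\in\mathcal A_w$ with $\|G\|\le1$. We use (2.6.1) and the inequality $(w+s)^{k-1}/k!\le4^ke^{(w+s)/4}$ to get
$$\sum_{W:\ k\ge1}|\mu_W|B_We^{9s}\le we^{w/4}\sum_{k\ge1}\Bigl(4CT\eta\sum_{a\ge0}R^{-a}e^{10(a+1)}\Bigr)^k\le\epsilon\,we^{w/4}.\tag{2.8.1}$$

Let $\omega_*(G)=2^{-n}\mathbf 1^{\mathsf T}G\mathbf 1$ and $\omega_0=\omega-Z\omega_*$. Let $A$ be the least number such that
$$|\omega_0(H)|\le A(e^v-1)\|H\|\qquad\text{for all }v\ge0\text{ and }H\in\mathcal A_v .$$
It is finite, because $\omega_0$ vanishes on scalars and hence on $\mathcal A_v$ for $v<1/r$.

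We have $\omega_*\circ\Phi=\omega_*$. By Lemma 2.5,
$$\omega_0(G)=\sum_W\mu_W\,\omega_0(W(G))+Z\sum_{W:\ k\ge1}\mu_W\,\omega_*(W(G)).\tag{2.8.2}$$
If $s\le w/8$, Lemma 2.7 gives
$$|\omega_0(W(G))|\le AB_W\Bigl((1+\epsilon)(e^{w/4}-1)+\epsilon^{1+w}(e^{2w}-1)\Bigr).\tag{2.8.3}$$
Here $\epsilon^{1+w}(e^{2w}-1)\le\epsilon\min\{1,2w\}$. If $s>w/8$, then $W(G)\in\mathcal A_{9s}$. So every word satisfies
$$|\omega_0(W(G))|\le3AB_We^{9s}e^{w/4}.$$

We now bound the right side of (2.8.2), using $we^{w/2}\le e^w-1$.

- By (2.8.3), the word $\Phi^\ell$ contributes at most $A\bigl((1+\epsilon)/4+2\epsilon\bigr)(e^w-1)$.
- By (2.8.1), the other words contribute at most $3\epsilon A(e^w-1)$ to the first sum.
- By (2.8.1), the last term is at most $\epsilon|Z|(e^w-1)$.

Therefore $A\le A/2+\epsilon|Z|$, and so $A\le|Z|$.

If $Z=0$, then $A=0$ and $\omega$ vanishes identically. This contradicts $\omega(e^{-\lambda f})=1$. Hence $Z\ne0$. The stated inequality follows, because a function of degree at most $d$ lies in $\mathcal A_{d/r}$. ∎

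To pass to arbitrary spaces, we sample $M$ independent points $y_{j1},\dots,y_{jM}$ from each $X_j$. Let $Y$ be the product of the resulting $nM$ probability spaces. A function on $Y$ is *symmetric* if, for each $j$, it is invariant under permutations of $y_{j1},\dots,y_{jM}$. For $Q:Y\to\mathbb C$, let $\overline Q(x)$ be obtained by setting $y_{j1}=x_j$ for all $j$ and integrating out the other coordinates.

**(2.9) Lemma.** *There is an absolute constant $M=2^b$ with the following property. If $Q$ is symmetric and has degree at most $d$ on $Y$, then $\overline Q=g'+g''$, where*
$$\deg g'\le d/4,\qquad\deg g''\le d,\qquad\|g''\|\le\epsilon^{1+d}\|Q\|.$$

*Proof.* Let $\|Q\|=1$ and fix $x\in X$. Independently for all $j$ and $a$, let $y_{ja}$ equal $x_j$ with probability $p_{ja}$, and otherwise sample it from $X_j$. The expectation of $Q$ is a multi-affine polynomial $P$ in the $p_{ja}$. It has degree at most $d$ and is bounded by 1 on $[0,1]^{nM}$.

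By symmetry, the coefficient of $\prod_{j\in J}p_{ja_j}$ does not depend on the indices $a_j$. Call it $g_J(x)$. It depends only on the coordinates $x_j$ with $j\in J$, and $\overline Q=\sum_{|J|\le d}g_J$.

Substitute $p_{ja}=t\zeta_j$, where the $\zeta_j\in\{0,1\}$ are independent with mean $u$, and average over the $\zeta_j$. The result is a polynomial of degree at most $d$ in each of $t$ and $u$, bounded by 1 on $[0,1]^2$. Its coefficient of $t^lu^l$ is $M^l\sum_{|J|=l}g_J(x)$. Two applications of Lemma 2.1 give
$$\Bigl|\sum_{|J|=l}g_J(x)\Bigr|\le36^dM^{-l}.$$
Hence, for large $M$, the function $g''=\sum_{|J|>d/4}g_J$ satisfies
$$\|g''\|\le\sum_{l>d/4}(36^4/M)^l\le2\,(36^4/M)^{(1+d)/5}\le\epsilon^{1+d}.\qquad∎$$

**(2.10) Proof of Theorem 1.1.** Put $\gamma=\eta/(20b)$ and let $|\lambda|\le\gamma/r$. For $g:X\to\mathbb C$, write $\omega(g)=\mathbf E\,(ge^{\lambda f})$. Suppose, for contradiction, that $\omega(1)=0$. Then there is a least finite $A$ such that
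$$|\omega(g)|\le A(e^{2w}-1)\|g\|\qquad\text{whenever }w\ge0\text{ and }\deg g\le rw.$$
Take such $g$ and $w$, with $\|g\|\le1$.

Identify $\{1,\dots,M\}$ with $\{-1,1\}^b$. For $y\in Y$, define a function on $\{-1,1\}^{bn}$ by
$$f_y(a_1,\dots,a_n)=f(y_{1a_1},\dots,y_{na_n}),$$
and define $g_y$ in the same way. Then $f_y$ is 1-Lipschitz of degree at most $br$, and $g_y$ has degree at most $brw$. By Proposition 2.2, the function
$$Q(y,z)=\frac{\mathbf E_a\,(g_ye^{zf_y})}{\mathbf E_a\,e^{zf_y}}=\sum_{k\ge0}Q_k(y)z^k$$
is holomorphic for $|z|\le\eta/(br)$, and there $|Q(y,z)-Q(y,0)|\le e^w-1$. Hence
$$\|Q_0\|\le1,\qquad|\lambda|^k\|Q_k\|\le20^{-k}(e^w-1)\quad\text{for }k\ge1.$$

The coefficient $Q_k$ is a linear combination of products
$$\mathbf E_a(g_yf_y^{k_0})\,\mathbf E_a(f_y^{k_1})\cdots\mathbf E_a(f_y^{k_l})\qquad\text{with }k_0+\cdots+k_l=k.$$
So $Q_k$ is symmetric and has degree at most $r(w+k)$ on $Y$. By symmetry,
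$$\omega(g)=\mathbf E_y\bigl(Q(y,\lambda)\,\mathbf E_ae^{\lambda f_y}\bigr)=\mathbf E_y\bigl(Q(y,\lambda)\,e^{\lambda f(y_{11},\dots,y_{n1})}\bigr)=\sum_{k\ge0}\lambda^k\omega\bigl(\overline{Q_k}\bigr).$$

With $v=w+k$, Lemma 2.9 gives
$$\bigl|\omega\bigl(\overline{Q_k}\bigr)\bigr|\le A\|Q_k\|\Bigl((1+\epsilon)(e^{v/2}-1)+\epsilon^{1+v}(e^{2v}-1)\Bigr).$$
The last factor is at most $0.3\,(e^{2w}-1)$ for $k=0$, and at most $2e^{v/2}$ for all $k$. Consequently,
$$|\omega(g)|\le A(e^{2w}-1)\Bigl(0.3+2\sum_{k\ge1}(\sqrt e/20)^k\Bigr)\le\frac A2\,(e^{2w}-1).$$
Thus $A=0$. But $e^{-\lambda f}$ has degree at most $n$ and $\omega(e^{-\lambda f})=1$, a contradiction. ∎

## 3. Proof of Theorem 1.2

We prove a more general criterion, in which the coordinates may play different roles. For $\theta\ge0$, let $\kappa(X_j,\theta)\in[1,\infty]$ be the supremum of $\mathbf E\,|e^h|\big/|\mathbf E\,e^h|$ over all $\theta$-Lipschitz $h:X_j\to\mathbb C$.

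**(3.1) Theorem.** *Let $f=\phi_1+\cdots+\phi_m$. Suppose that $\phi_i$ depends only on the coordinates in $J_i$, and changes by at most $L_{ij}$ when $x_j$ alone changes. Suppose that there are numbers $\theta_j\ge0$ such that all $\kappa_j=\kappa(X_j,\theta_j)$ are finite and*
$$\sum_{i:\ j\in J_i}L_{ij}\prod_{k\in J_i\setminus\{j\}}\kappa_k\le\theta_j\qquad\text{for }j=1,\dots,n.$$
*Then $\kappa_1\cdots\kappa_n\,|\mathbf E\,e^f|\ge\mathbf E\,|e^f|>0$.*

*Proof.* Let $\mathbf E_J$ denote integration over the coordinates in $J$, and let $J^c$ be the complement of $J$. We prove by induction on $n$ that, for every $J$,
$$\mathbf E_J\bigl|\mathbf E_{J^c}\,e^f\bigr|\le|\mathbf E\,e^f|\prod_{j\in J}\kappa_j.\tag{3.1.1}$$
The case $J=\{1,\dots,n\}$ is the theorem. The case $J=\emptyset$ is trivial, so we may assume that $n\in J$.

For $a\in X_n$, let $f^a$ and $\phi_i^a$ be obtained by setting $x_n=a$. Let $\mathbf E'$ denote integration over the first $n-1$ coordinates. Every $g$ in the convex hull of the functions $f^a$ satisfies the hypotheses on $n-1$ coordinates. By induction, $\mathbf E'e^g\ne0$. So there is a continuous branch of $\ln\mathbf E'e^g$ on this convex set.

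Put $h(a)=\ln\mathbf E'e^{f^a}$ and $g_t=(1-t)f^a+tf^b$. Then
$$h(b)-h(a)=\sum_{i:\ n\in J_i}\int_0^1\frac{\mathbf E'\bigl((\phi_i^b-\phi_i^a)e^{g_t}\bigr)}{\mathbf E'e^{g_t}}\,dt.$$
In particular, $h$ is measurable. The function $\phi_i^b-\phi_i^a$ is bounded by $L_{in}$ and depends only on the coordinates in $J_i\setminus\{n\}$. By (3.1.1) for $g_t$ and this set, the $i$-th integrand has absolute value at most $L_{in}\prod_{k\in J_i\setminus\{n\}}\kappa_k$. Hence $h$ is $\theta_n$-Lipschitz.

Applying (3.1.1) to each $f^a$, and then the definition of $\kappa_n$, we get
$$\mathbf E_J\bigl|\mathbf E_{J^c}\,e^f\bigr|\le\mathbf E\,|e^h|\prod_{j\in J\setminus\{n\}}\kappa_j\le|\mathbf E\,e^h|\prod_{j\in J}\kappa_j .$$
Since $\mathbf E\,e^h=\mathbf E\,e^f$, the induction is complete. ∎

**(3.2) Proof of Theorem 1.2.** Let $\alpha\in(0,\pi/2)$ attain the maximum that defines $\beta_r$. If $h$ is $2\alpha$-Lipschitz on $X_j$, the values of $e^h$ lie in a sector of angle $2\alpha$. Projecting onto its bisector gives $\kappa(X_j,2\alpha)\le1/\cos\alpha$. Since $\beta_r\cos^{-(r-1)}\alpha=2\alpha$, Theorem 3.1 applies with $\theta_j=2\alpha$ and $L_{ij}=L_i$. ∎

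**(3.3) Biased spins.** Let each $X_j=\{0,1\}$ give mass $p\le1/2$ to the point 1. For real $a$ and $b$,
$$\frac{|1-p+pe^{a+\mathbf ib}|^2}{(1-p+pe^a)^2}=1-\frac{4p(1-p)e^a\sin^2(b/2)}{(1-p+pe^a)^2}\ge1-pb^2e^{|a|}.$$
Hence $\kappa^{-2}\ge1-p\theta^2e^\theta$.

If $rp\ge12$, take $\theta=(rp)^{-1/2}$. If $p=e^{-6L}/r$, take $\theta=2L$. In both cases $\kappa^{r-1}\le2$. By Theorem 3.1, it therefore suffices that the sums $\sum_{i:\,j\in J_i}L_i$ be at most $1/(2\sqrt{rp})$ in the first case, and at most $L$ in the second. The corresponding bounds in [Ba26b] are $1/(10\sqrt{rp})$ and $L/5$.

## 4. Optimality

**(4.1) Proof of Theorem 1.3, Part 1.** Put $k=r-1$, which is odd. Then $\sin(k\arcsin s)$ is a polynomial in $s$ of degree $k$, bounded by $\min\{1,k|s|\}$ on $[-1,1]$. Define
$$P(s)=\int_0^s\sin(k\arcsin t)\,dt,\qquad f_n(x)=\frac n2\,P\Bigl(\frac{x_1+\cdots+x_n}n\Bigr).$$
The function $f_n$ is 1-Lipschitz and has degree at most $r$. For real $\lambda$, Stirling's formula gives
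$$\frac1n\ln\mathbf E\,e^{\lambda f_n}\longrightarrow F(\lambda)=\max_{|s|\le1}\Bigl(\frac\lambda2P(s)-I(s)\Bigr),$$
where $I(s)=\frac{1+s}2\ln(1+s)+\frac{1-s}2\ln(1-s)$.

We have $|P(s)|\le ks^2/2$ and $I(s)\ge s^2/2$. Both bounds are equalities up to $O(s^4)$ near 0. So $F(\lambda)=0$ for $0\le\lambda\le2/k$, and $F(\lambda)>0$ for $\lambda>2/k$.

Suppose that $\mathbf E\,e^{\lambda f_n}$ has no zeros in $|\lambda|<\rho$ for infinitely many $n$. The corresponding functions $n^{-1}\ln\mathbf E\,e^{\lambda f_n}$ are holomorphic in this disc, vanish at 0, and have real part at most $\rho$. They are therefore locally uniformly bounded. They tend to 0 on $[0,2/k]$, so by Vitali's theorem they tend to 0 on the whole disc. This contradicts $F>0$ on $(2/k,\rho)$. ∎

**(4.2) Proof of Theorem 1.3, Part 2.** Put $k=r-1$, $u=1/(c-1)\le1/2$, and
$$\tau=\max_{0\le\alpha\le\pi/2}\tan(u\alpha)\cos^k\alpha .$$
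On this range $\cos(u\alpha)\ge1-5u^2/4$. Hence $\tau\le\beta_ru/(2-5u^2/2)$, and so $\tau^2\le3u^2/4$. It follows that
$$\frac{2\tau}{1-\tau^2}<\frac{\beta_ru}{1-2u^2}\le\frac{\beta_ru}{1-u}=\frac{\beta_r}{c-2}.$$
Fix $t\in(\tau,1)$ such that $L=2t/(1-t^2)\le\beta_r/(c-2)$.

An *$\alpha$-gadget* is a family of $L$-Lipschitz functions on a Boolean cube, together with a distinguished coordinate $x$, called the root, such that:

- each function depends on at most $r$ coordinates;
- each coordinate enters at most $c$ functions, and the root enters at most $c-1$;
- the sum $g$ of the functions satisfies $\mathbf E\,(e^g\mid x)=Ae^{\mathbf i\alpha x}$ for a constant $A$.

The empty family is a 0-gadget.

Given an $\alpha$-gadget with $0\le\alpha<\pi/2$, take $k$ disjoint copies of it, with roots $y_1,\dots,y_k$. Add a new coordinate $x$ and, for some $0\le s\le t$, the function
$$\phi=\ln\bigl(1+\mathbf isx\,e^{-\mathbf i\alpha(y_1+\cdots+y_k)}\bigr).$$
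The values of $\phi$ have the form $\int_0^sz(1+vz)^{-1}dv$ with $|z|=1$. For fixed $v$, the integrand lies on a circle of diameter $2/(1-v^2)$. So $\phi$ is $L$-Lipschitz.

The conditional expectation of the exponential of the new sum, given $x$, is
$$A^k(\cos^k\alpha+\mathbf isx),$$
which is a constant multiple of $\exp\{\mathbf ix\arctan(s/\cos^k\alpha)\}$. Gluing $c-1$ copies of this system at $x$ produces an $\alpha'$-gadget with
$$\alpha'=(c-1)\arctan\frac s{\cos^k\alpha}.$$

Take $s=t$. Since $t>\tau$, the difference $\alpha'-\alpha$ is positive on $[0,\pi/2)$. It is continuous and has a positive limit at $\pi/2$, so it is bounded away from 0. Starting from $\alpha=0$, we therefore reach $\alpha'\ge\pi/2$ after finitely many steps. In the last step, decrease $s$ until $\alpha'=\pi/2$.

The resulting gadget has $\mathbf E\,e^g=0$. Dividing its functions by $L$ and taking $\lambda=L$ completes the proof. ∎

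**(4.3) Questions.** What is the best constant $\gamma$ in Theorem 1.1? Section 4.1 shows that it is at most 2. What is the exact radius in the setting of [Ba24] when $c$ is fixed, for example in the case $c=2$ of tensor networks?

## 5. Approximations

We apply the interpolation method of [Ba16] and [PR17]. Suppose that $f$ is $L$-Lipschitz and that $\mathbf E\,e^{\lambda f}\ne0$ for $|\lambda|\le\rho$. In both of our settings $L\rho\le2$. Subtracting a constant from $f$, we may assume that $|f|\le Ln$. Then
$$\ln\mathbf E\,e^{\lambda f}=\sum_{k\ge1}a_k\lambda^k$$
has real part at most $Ln\rho$ on the disc. Carathéodory's inequality gives
$$|a_k|\le2Ln\rho^{1-k}.$$
In particular, for $k\ge2$, the $k$-th cumulant of any 1-Lipschitz function of degree at most $r$ is at most $2n\,k!\,(r/\gamma)^{k-1}$ in absolute value.

Fix $0<\delta<1$ and let $|\lambda|\le(1-\delta)\rho$. The first $k=O_\delta(\ln(n/\varepsilon))$ terms of the series approximate $\ln\mathbf E\,e^{\lambda f}$ within additive error $\varepsilon$. These terms are computed in polynomial time from the moments $\mathbf E\,f,\dots,\mathbf E\,f^k$.

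Suppose that each $X_j$ has at most $q$ points and that $f$ is given as a sum of $m$ functions of at most $r$ coordinates. Direct enumeration then finds the moments in $(mq^r)^{O(k)}$ operations. For fixed $r$, this gives a deterministic quasi-polynomial algorithm in the discs of Theorems 1.1 and 1.2, shrunk by the factor $1-\delta$.
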